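\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\be}{\begin{enumerate}[\upshape (i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\ct}{\mathscr T}
\newcommand{\cc}{\mathscr C}
\newcommand{\cs}{\mathscr S}
\newcommand{\cu}{\mathscr U}
\newcommand{\cq}{\mathscr Q}
\newcommand{\cw}{\mathscr W}
\newcommand{\ck}{\mathscr K}
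\newcommand{\ch}{\mathscr H}
\newcommand{\cf}{\mathscr F}
\newcommand{\fs}{\mathfrak S}
\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathbf K}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\T}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\longrightarrow}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\proj}[1]{#1\text{\rm--proj}}
\newcommand{\fp}[1]{#1\text{\rm--mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{Holim}
\DeclareMathOperator{\hoco}{Hocolim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[When $\ct^b_c$ determines $\ct^c$]{When the category $\ct^b_c$ determines $\ct^c$, and when it doesn't}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
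Let $\ct$ be a weakly approximable triangulated category. Neeman gave a recipe that constructs $\ct^b_c$ from $\ct^c$ and, for coherent $\ct$, a recipe going back. We replace coherence by conditions that are necessary and sufficient for the second recipe to work, and we show that no recipe works in general. Concretely:
\begin{enumerate}
\item If $\ct^b_c$ is given with its metric, the recipe works exactly when a compact generator is a limit of objects of $\ct^b_c$. This covers all rings and all spherical monoid rings.
\item If the metric has to be found from $\ct^b_c$ alone, exactly one more condition is needed. It holds for all quasicompact, quasiseparated schemes, and for the spherical monoid rings of all commutative monoids.
\item Over any field there are algebras $R$ and $S$, with $R$ left coherent, which are not derived equivalent although $\K^{-,b}(\proj R)\cong\K^{-,b}(\proj S)$.
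\end{enumerate}
The last example refutes an assertion in Rickard's 1989 paper on derived Morita theory. It also shows that the inclusion $\ct^c\cap\ct^b\subset\ct^b_c$, whose invariance Canonaco, Neeman and Stellari proved under extra hypotheses, is not invariant in general.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The question behind this article is easiest to state for rings. To a ring $R$ we attach the homotopy category $\K^b(\proj R)$ of bounded complexes of finitely generated projective left modules. It sits inside $\K^{-,b}(\proj R)$, where the complexes are only required to be bounded above and to have bounded cohomology. If $R$ is left coherent, the larger category is the bounded derived category $\D^b(\fp R)$ of finitely presented modules.

By work of Rickard~\cite{Rickard} and Neeman~\cite{N} the smaller category determines the larger one, for every ring. The converse is known among coherent rings.

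\begin{problem}\label{P0}
Does $\K^{-,b}(\proj R)$ determine $\K^b(\proj R)$ for every ring? If not, what is the right hypothesis?
\end{problem}

We will answer this in the generality of \cite{N}, which we first recall.

\begin{reminder}\label{R0}
Let $\ct$ be a weakly approximable triangulated category \cite[Definition~0.25]{Napp}, with a compact generator $G$ and a $t$--structure in the preferred equivalence class. The \emph{fibre} of a morphism $f:X\la Y$ is the object $F$ in a triangle $F\la X\la Y\la\T F$. Call $f$ an \emph{$n$--equivalence} if $F\in\ct^{\leq-n}$.

The subcategory $\ct^-_c$ consists of the objects which receive, for every $n$, an $n$--equivalence from a compact object. One puts $\ct^b_c=\ct^-_c\cap\ct^b$ and $\ct^{c,b}=\ct^c\cap\ct^b$. If $\ct=\D(R)$ is the derived category of all left $R$--modules, then $\ct^c$ and $\ct^b_c$ are the two categories of Problem~\ref{P0}.

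Out of an essentially small triangulated category $\cs$ with a good metric, Neeman builds a triangulated category $\fs(\cs)$ of functors on $\cs\op$. He proves that $\fs(\ct^c)\cong\ct^b_c$, for a metric intrinsic to $\ct^c$. To go back he assumes $\ct$ \emph{coherent}: there is an integer $N$ such that every $X\in\ct^-_c$ admits a $0$--equivalence $X\la B$ with $B\in\ct^b_c\cap\ct^{\geq-N}$. Under this hypothesis \cite[Propositions~5.9 and 6.5]{N} show that the functor $\Psi(X)=\Hom(X,-)|_{\ct^b_c}$ restricts to a triangulated equivalence
\begin{equation}\tag{$*$}
\Psi\ :\ [\ct^c]\op\la\fs\big([\ct^b_c]\op\big).
\end{equation}
Two metrics may be used here. The \emph{standard metric} $\{\ct^b_c\cap\ct^{\leq-i}\}$ comes from $\ct$. The \emph{intrinsic metric}, recalled in Reminder~\ref{Rint}, is defined in terms of the triangulated category $\ct^b_c$ alone.
\end{reminder}

\begin{remark}\label{Rhist}
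There has been progress since. Neeman~\cite{Nexc} found a class of metrics, the excellent ones, for which $\cs\mapsto\fs(\cs)\op$ is an involution up to direct summands. Closer to our problem, Canonaco, Neeman and Stellari~\cite{CNS1} proved that the inclusions among the natural subcategories of $\ct$ are invariant under triangulated equivalences, with one possible exception, namely $\ct^{c,b}\subset\ct^b_c$. They show that an equivalence $\ct^b_c\cong{\ct'}^b_c$ respects this inclusion in two cases:
\be
\item both categories are coherent, or
\item both satisfy $\ct^c\subset\ct^b$ and $\ct^-_c\cap{}^\perp(\ct^b_c)=\{0\}$.
\ee
The same alternative is assumed in their recent article \cite{CNS2}.

For rings, Rickard's paper asserts more: to deduce a derived equivalence from $\K^{-,b}(\proj R)\cong\K^{-,b}(\proj S)$, it should suffice that \emph{one} of the rings be coherent. A footnote in the introduction of \cite{CNS1} reports that neither its authors nor Rickard could follow the published argument.
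\end{remark}

Coherence turns out to do two separate jobs, and each needs only a fragment of it.

\begin{defin}\label{D0}
Let $\ct$ be as in Reminder~\ref{R0}. We call $\ct$
\be
\item \emph{weakly coherent} if, for every $n$, there is an $n$--equivalence $G\la B$ with $B\in\ct^b_c$;
\item \emph{nondegenerate} if $\ct^-_c\cap{}^\perp(\ct^b_c)=\{0\}$;
\item \emph{uniformly nondegenerate} if there is an integer $N\geq0$ with
\[
\ct^-_c\cap{}^\perp\big(\ct^b_c\cap\ct^{\geq-N}\big)\quad\subset\quad\ct^{\leq0}.
\]
\ee
\end{defin}

These conditions do not depend on the choice of preferred $t$--structure, and Lemma~\ref{LW} shows that (i) does not depend on $G$. Condition (ii) is the one from \cite{CNS1}, and (iii) implies it. Condition (i) is automatic when $\ct^c\subset\ct^b$. Our first theorem gives the exact range of validity of $(*)$.

\begin{theorem}\label{TA}
Let $\ct$ be a weakly approximable triangulated category.
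\be
\item With the standard metric, $\Psi$ restricts to a triangulated equivalence $(*)$ if and only if $\ct$ is weakly coherent.
\item The intrinsic metric exists, and with it $\Psi$ restricts to a triangulated equivalence $(*)$, if and only if $\ct$ is weakly coherent and uniformly nondegenerate.
\ee
In particular, among weakly coherent and uniformly nondegenerate categories, the triangulated categories $\ct^c$ and $\ct^b_c$ determine each other.
\end{theorem}

Coherent categories satisfy both conditions. So do the derived categories of quasicompact, quasiseparated schemes, and so do categories which fall under neither case of Remark~\ref{Rhist}; see Section~\ref{Sex}.

Theorem~\ref{TA} is about one recipe, and one might hope that a better recipe would need no hypothesis, at least for rings. The next theorem rules this out.

\begin{theorem}\label{TB}
Over any field there are algebras $R$ and $S$, with $R$ left coherent, and triangulated equivalences
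\[
\K^{-,b}(\proj R)\ \cong\ \D^b(\fp R)\ \cong\ \K^b(\proj S)\ \cong\ \K^{-,b}(\proj S),
\]
such that $\K^b(\proj R)$ and $\K^b(\proj S)$ are not equivalent as triangulated categories.
\end{theorem}

Thus Rickard's one-sided assertion is false, and the inclusion $\ct^{c,b}\subset\ct^b_c$ is not invariant. Moreover $\D(S)$ is weakly coherent, so uniform nondegeneracy cannot be omitted from the last sentence of Theorem~\ref{TA}. Example~\ref{Eother} shows that weak coherence cannot be omitted either.

Here is what survives of the one-sided assertion. It applies, for instance, to $\ct=\D(R)$ and $\ct'=\D(S)$ with $R$ left coherent or commutative and $S$ arbitrary.

\begin{theorem}\label{TC}
Let $\ct,\ct'$ be weakly approximable, with $\ct^c\subset\ct^b$ and ${\ct'}^c\subset{\ct'}^b$, and assume $\ct$ nondegenerate. Any triangulated equivalence $\ct^b_c\la{\ct'}^b_c$ takes $\ct^c$ into ${\ct'}^c$. The resulting functor $\ct^c\la{\ct'}^c$ is an equivalence if and only if $\ct'$ is nondegenerate.
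\end{theorem}

The ``if'' part of the last sentence is the result of \cite{CNS1} quoted in Remark~\ref{Rhist}(ii). We do not know whether, for weakly coherent categories with unbounded compact objects, some other recipe can make do with plain nondegeneracy.

As for the structure of the article: Section~\ref{Sfacts} lists what we take from the literature. The two parts of Theorem~\ref{TA} are proved in Sections~\ref{Sstd} and \ref{Sint}, and Section~\ref{Sex} has the examples. Section~\ref{Sone} proves Theorem~\ref{TC}. The proof of Theorem~\ref{TB}, in Section~\ref{Scex}, is elementary and can be read on its own.

\section{Notation, and the facts we will use}\label{Sfacts}

\begin{notation}
Throughout, $\ct$, $G$ and the $t$--structure are as in Reminder~\ref{R0}. We abbreviate
\[
\cc=\ct^b_c,\qquad \cc^{\leq n}=\cc\cap\ct^{\leq n},\qquad \cc^{\geq n}=\cc\cap\ct^{\geq n},\qquad h^i(X)=\Hom(G,\T^iX).
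\]
Two properties of an $n$--equivalence $X\la X'$ will be used without comment. It induces a bijection $\Hom(X',Y)\la\Hom(X,Y)$ for every $Y\in\ct^{\geq1-n}$. And, for $a\geq-n$, we have $X\in\ct^{\leq a}$ if and only if $X'\in\ct^{\leq a}$.
\end{notation}

Weak approximability enters only through Facts~\ref{F1} and \ref{F2}.

\begin{facts}\label{F1}
The subcategories $\ct^b_c\subset\ct^-_c$ are thick, and there is an integer $A>0$ with the following properties.
\be
\item $G\in\ct^{\leq A}$ and $\Hom(G,\ct^{\leq-A})=0$. Hence any compact $E$ is bounded above and satisfies $\Hom(E,\ct^{\leq-n})=0$ for $n\gg0$.
\item If $h^i(X)=0$ for all $i\geq c$, then $X\in\ct^{\leq c+A}$.
\item If $h^i(X)=0$ for all $i\leq c$, then $X\in\ct^{\geq c-A}$.
\item Every object of $\ct^c\cap\ct^{\leq-A}$ is obtained from the $\T^iG$, $i\geq0$, by finitely many extensions and direct summands.
\ee
Thickness is \cite[Proposition~2.10]{Napp}. For (i) and (iv) see \cite[Remark~4.7]{N}, and for (ii) see \cite[Lemma~3.9(iv)]{BNP}. Part (iii) holds because our $t$--structure is equivalent to the one generated by $G$.
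\end{facts}

\begin{reminder}\label{Rmet}
Two subcategories of $\cc$ are \emph{equivalent} if each is contained in a shift of the other. A subcategory $\cu\subset\cc$ is \emph{suspended} if it contains $0$ and is closed under $\T$ and extensions. In that case the $\T^i\cu$ form a good metric on $\cc\op$.

A tower $\cdots\la B_2\la B_1$ in $\cc$ is \emph{$\cu$--Cauchy} if, for every $i$, the fibre of $B_{n+1}\la B_n$ lies in $\T^i\cu$ for $n\gg0$. We write $\fs_\cu$ for the category $\fs(\cc\op)$ formed with this metric. Its objects are the additive functors, from $\cc$ to abelian groups, which vanish on some $\T^i\cu$ and are isomorphic to $\colim\Hom(B_n,-)$ for a $\cu$--Cauchy tower $B_*$. Its morphisms are the natural transformations. By \cite[Theorem~2.14]{N} it is triangulated, and as a triangulated category it depends only on $\cc$ and the equivalence class of $\cu$. The standard metric is the case $\cu=\cc^{\leq0}$.
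\end{reminder}

\begin{defin}
A sequence of morphisms $f_1,f_2,\ldots$ in $\ct$ is \emph{asymptotically invertible} if, for every $m$, all but finitely many $f_n$ are $m$--equivalences. A tower or a direct sequence in $\ct$ is \emph{Cauchy} if its connecting maps are asymptotically invertible.
\end{defin}

For towers in $\cc$ this is the same as being $\cc^{\leq0}$--Cauchy.

\begin{facts}\label{F2}
Let $\cw\subset\ct$ be the full subcategory of homotopy limits of Cauchy towers in $\cc$, and put
\[
\ck=\{X\in\cw\mid\Hom(X,\cc^{\leq-i})=0\text{ for some }i\}.
\]
Then $\cw\subset\ct^-_c$, and $\Psi$ restricts to a triangulated equivalence $\ck\op\la\fs_{\cc^{\leq0}}$. Neither statement needs coherence. The first is \cite[Lemma~3.3]{Napp}, as quoted at the start of \cite[Section~5]{N}. The second is \cite[Theorem~3.23]{N}, applied to the good extension $\cc\op\la\ct\op$ of \cite[Example~3.10]{N}.
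\end{facts}

The next lemma collects standard properties of Cauchy sequences; compare \cite[Section~3]{Napp}.

\begin{lemma}\label{Lconv}
\be
\item A sequence $f_n$ is asymptotically invertible if and only if, for every $m$, there is an $n_0$ such that $h^i(f_n)$ is bijective for all $i\geq-m$ and $n\geq n_0$.
\item If $B_*$ is a Cauchy tower, the maps $\holim B_*\la B_n$ are asymptotically invertible. Conversely, if $B_*$ is a tower and some compatible maps $X\la B_n$ are asymptotically invertible, then $B_*$ is Cauchy and $X\cong\holim B_*$.
\item If $E_*$ is a Cauchy direct sequence, the maps $E_n\la\hoco E_*$ are asymptotically invertible. If all the $E_n$ lie in $\ct^-_c$ then so does $\hoco E_*$.
\item Any $X\in\ct^-_c$ receives compatible, asymptotically invertible maps from a Cauchy direct sequence of compact objects.
\ee
\end{lemma}

\begin{proof}
For (i), apply Facts~\ref{F1}(i) and (ii) to the fibres.

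If $B_*$ is Cauchy then, by (i), the towers $h^i(B_*)$ are eventually constant, uniformly for $i\geq-m$. The Milnor sequence gives $h^i(\holim B_*)=\lim h^i(B_n)$, and (i) yields the first half of (ii). In the second half, (i) shows that $B_*$ is Cauchy. A map $X\la\holim B_*$ lifting the given ones induces bijections on all the $h^i$, so it is an isomorphism.

The first half of (iii) is proved in the same way, using $h^i(\hoco E_*)=\colim h^i(E_n)$. The second half holds because a composite of $m$--equivalences is an $m$--equivalence.

For (iv), suppose $E_n\la X$ has been chosen. Take an $m$--equivalence $E_{n+1}\la X$ with $E_{n+1}$ compact, where $m>n$ is so large that $\Hom(E_n,\ct^{\leq-m})=0$. Then $E_n\la X$ lifts to $E_{n+1}$. The resulting sequence is Cauchy by (i).
\end{proof}

\section{The completion of $\ct^b_c$ is $\ct^c$ exactly when $\ct$ is weakly coherent}\label{Sstd}

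For coherent $\ct$, Neeman shows that $\cw=\ct^-_c$. This can fail even for commutative rings, as we will see in Example~\ref{Enew}. What saves us is that $\cw$ is always thick.

\begin{lemma}\label{LW}
An object $X\in\ct$ lies in $\cw$ if and only if, for every $n$, there is an $n$--equivalence $X\la B$ with $B\in\cc$. The subcategory $\cw$ is thick. Consequently $\ct$ is weakly coherent if and only if $\ct^c\subset\cw$.
\end{lemma}

\begin{proof}
Objects of $\cw$ admit such $n$--equivalences by Lemma~\ref{Lconv}(ii). Conversely, suppose $X$ admits them. Objects of $\cc$ are bounded below, so any given map from $X$ to an object of $\cc$ factors through every $m$--equivalence $X\la B$ with $m\gg0$. We may therefore construct, inductively, a tower $B_*$ in $\cc$ with compatible $n$--equivalences $X\la B_n$. Lemma~\ref{Lconv}(ii) gives $X\in\cw$.

Clearly $\T\cw=\cw$. Let $f:X\la X'$ be a morphism in $\cw$, and choose an $n$--equivalence $X'\la B'$ with $B'\in\cc$. As above, the composite $X\la B'$ factors as an $m$--equivalence $X\la B$, with $m\geq n$ and $B\in\cc$, followed by a map $g:B\la B'$. Complete this square to a $3\times3$ diagram of triangles. We obtain a map from the cone of $f$ to the cone of $g$, whose fibre is the cone of a morphism in $\ct^{\leq-n}$. It is thus an $n$--equivalence with target in $\cc$. Hence $\cw$ is triangulated.

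For direct summands we use a familiar trick; compare \cite{Thomason}. If $X\oplus X'\in\cw$, then the cone of $0\oplus\mathrm{id}_{X'}$ shows that $X\oplus\T X\in\cw$. The map
\[
\T^jX\oplus\T^{j+1}X\la X\oplus\T^jX,
\]
whose only nonzero component is the identity of $\T^jX$, has cone $X\oplus\T^{j+2}X$. By induction $X\oplus\T^jX\in\cw$ for all odd $j>0$. As $X$ is bounded above, the inclusion $X\la X\oplus\T^jX$ is an $n$--equivalence for $j\gg0$. Composing it with an $n$--equivalence to an object of $\cc$, we find that $X\in\cw$.

The last assertion follows because $\ct^c$ is the thick subcategory generated by $G$.
\end{proof}

With this in hand, the argument of \cite[Proposition~5.9]{N} can be run inside $\cw$.

\begin{prop}\label{Psuff}
If $\ct$ is weakly coherent then $\ck=\ct^c$.
\end{prop}

\begin{proof}
The inclusion $\ct^c\subset\ck$ follows from Lemma~\ref{LW} and Facts~\ref{F1}(i).

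Let $X\in\cw$ satisfy $\Hom(X,\cc^{\leq-i})=0$. Since $X\in\ct^-_c$ there is a triangle $E\la X\la D$ with $E$ compact and $D\in\ct^{\leq-i-1}$. Both $E$ and $X$ lie in $\cw$, hence so does $D$. Write $D=\holim B_*$ with $B_*$ a Cauchy tower in $\cc$. By Lemma~\ref{Lconv}(ii) we may discard finitely many terms and assume that all $B_n$ lie in $\cc^{\leq-i-1}$. In the triangle
\[
\prod_n\T^{-1}B_n\la D\la\prod_nB_n
\]
the outer terms are products of objects of $\cc^{\leq-i}$. Therefore $\Hom(X,D)=0$, and $X$ is a direct summand of $E$.
\end{proof}

The converse holds in a strong form: if $\ct$ is not weakly coherent, no choice of suspended subcategory helps.

\begin{prop}\label{Pnec}
Let $\cu\subset\cc$ be suspended, and assume that $\Psi$ restricts to a fully faithful functor $[\ct^c]\op\la\fs_\cu$. Then $\cu\subset\cc^{\leq a}$ for some $a$, and $\ct$ is weakly coherent.
\end{prop}

\begin{proof}
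The functor $\Psi(G)$ vanishes on some $\T^j\cu$. As $\T\cu\subset\cu$, this says that $h^i$ vanishes on $\cu$ for all $i\geq j$. Facts~\ref{F1}(ii) gives $\cu\subset\cc^{\leq j+A}$. In particular $\cu$--Cauchy towers are Cauchy.

Hence $\Psi(G)\cong\colim\Hom(B_n,-)$ for a Cauchy tower $B_*$ in $\cc$. By Yoneda's lemma the isomorphism is induced by compatible maps $g_n:G\la B_n$. Consider the composite
\[
\Hom(\T^{-i}G,G)\la\Hom\big(\Psi(G),\Psi(\T^{-i}G)\big)\ \cong\ \lim_n\Hom(\T^{-i}G,B_n),
\]
which sends $f$ to the sequence $(g_nf)$. It is bijective by full faithfulness. That is, the $g_n$ induce bijections $h^i(G)\la\lim h^i(B_n)$ for all $i$. But for every $m$ the towers $h^i(B_*)$, $i\geq-m$, are all constant from some common index on. By Lemma~\ref{Lconv}(i) the $g_n$ are asymptotically invertible, and $\ct$ is weakly coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}(i)]
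Sufficiency follows from Proposition~\ref{Psuff} and Facts~\ref{F2}. Necessity is Proposition~\ref{Pnec} with $\cu=\cc^{\leq0}$.
\end{proof}

\section{Recovering the metric from the category $\ct^b_c$}\label{Sint}

\begin{reminder}\label{Rint}
We recall the construction of \cite[Definition~0.7 and Proposition~6.5]{N}. For $B\in\cc$ put
\[
\cq_B=\{Y\in\cc\mid\Hom(\T^iB,Y)=0\text{ for all }i\geq0\}.
\]
Call $\cq_B$ \emph{minimal} if, for every $B'\in\cc$, it is contained in some shift of $\cq_{B'}$. Any two minimal ones are equivalent. If a minimal $\cq_B$ exists, the \emph{intrinsic metric} is the one given by the suspended subcategory $\cc\cap{}^\perp\cq_B$.
\end{reminder}

The proof of \cite[Lemma~6.3]{N} applies coherence only to a compact generator. We include the short argument in the form we need.

\begin{lemma}\label{LQ}
If $\ct$ is weakly coherent, then a minimal $\cq_B$ exists and is equivalent to $\cc^{\geq0}$.
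\end{lemma}

\begin{proof}
Any $B'\in\cc$ lies in some $\ct^{\leq b}$, and then $\cc^{\geq b+1}\subset\cq_{B'}$. So it suffices to find $B$ with $\cq_B\subset\cc^{\geq-A}$.

Choose a triangle $F\la G\la B$ with $B\in\cc$ and $F\in\ct^{\leq-A-2}$. Let $Y\in\cq_B$, and suppose $Y\in\ct^{\geq-s}$ with $s>A$. For $i\leq A+1-s$ we have $\Hom(\T^{-i}B,Y)=0$, because $i\leq0$. We also have $\Hom(\T^{-i}F,Y)=0$, because $\T^{-i}F\in\ct^{\leq-s-1}$. Hence $h^i(Y)=0$ in this range, and Facts~\ref{F1}(iii) gives $Y\in\ct^{\geq-s+1}$. Since $Y$ is bounded below, descending induction on $s$ gives $Y\in\ct^{\geq-A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}(ii)]
Put $\cu_N=\cc\cap{}^\perp(\cc^{\geq-N})$. These subcategories are shifts of one another. If $\ct$ is weakly coherent, Lemma~\ref{LQ} says that the intrinsic metric exists and is equivalent to the metric given by any $\cu_N$.

Suppose $\ct$ is weakly coherent and uniformly nondegenerate, with $N$ as in Definition~\ref{D0}(iii). Then $\cc^{\leq-N-1}\subset\cu_N\subset\cc^{\leq0}$. The intrinsic and standard metrics are therefore equivalent, and Theorem~\ref{TA}(i) applies.

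Conversely, suppose the intrinsic metric exists and $(*)$ is an equivalence for it. Proposition~\ref{Pnec} shows that $\ct$ is weakly coherent, and that $\cu_N\subset\cc^{\leq0}$ for some $N\geq0$. Let $X\in\ct^-_c$ satisfy $\Hom(X,\cc^{\geq-N})=0$. By Lemma~\ref{LW} there are $(N+1)$--equivalences
\[
X\longleftarrow E\la B\qquad\text{with }E\in\ct^c\text{ and }B\in\cc.
\]
Then $\Hom(B,Y)\cong\Hom(X,Y)=0$ for all $Y\in\cc^{\geq-N}$. Hence $B\in\cu_N\subset\ct^{\leq0}$, and so $X\in\ct^{\leq0}$.
\end{proof}

The last sentence of Theorem~\ref{TA} is the next corollary, combined with Neeman's passage from $\ct^c$ to $\ct^b_c$.

\begin{corollary}\label{Cinv}
Let $\ct,\ct'$ be weakly approximable and weakly coherent, and let $\Phi:\ct^b_c\la{\ct'}^b_c$ be a triangulated equivalence. If $\Phi$ respects the standard metrics up to equivalence, then it induces a triangulated equivalence $\ct^c\cong{\ct'}^c$ and restricts to an equivalence $\ct^{c,b}\cong{\ct'}^{c,b}$. The hypothesis on the metrics is automatic if $\ct$ and $\ct'$ are uniformly nondegenerate.
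\end{corollary}

\begin{proof}
The functor $\Phi$ induces a triangulated equivalence of the completions, to which we apply Theorem~\ref{TA}(i). By Proposition~\ref{Psuff},
\begin{equation}\label{Ecb}
\ct^{c,b}=\{X\in\cc\mid\Hom(X,\cc^{\leq-i})=0\text{ for some }i\},
\end{equation}
and this description is respected by $\Phi$. Finally, $\Phi$ always respects the intrinsic metrics, and we have just seen that uniform nondegeneracy makes them equivalent to the standard ones.
\end{proof}

\section{The examples of schemes, rings and ring spectra}\label{Sex}

\begin{example}
Suppose $\ct$ is coherent. Applying the definition to the shifts of $G$ shows that $\ct$ is weakly coherent. If $X\in\ct^-_c$ satisfies $\Hom(X,\cc^{\geq-N})=0$, then the $0$--equivalence $X\la B$ of Reminder~\ref{R0} vanishes. So $X$ is a direct summand of the fibre, which lies in $\ct^{\leq0}$. Thus $\ct$ is uniformly nondegenerate.
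\end{example}

For schemes, nondegeneracy was proved in \cite{CNS1} using Haesemeyer's appendix to that article. We need a version with a bound on the degrees.

\begin{prop}\label{Psch}
Let $X$ be a quasicompact, quasiseparated scheme, let $Z\subset X$ be closed with quasicompact complement, and put $\ct=\D_{\mathbf{qc},Z}(X)$. There is an integer $N$ such that every $Y\in\ct^-_c$ outside $\ct^{\leq0}$ has a nonzero map to an object of $\ct^c\cap\ct^{\geq-N}$. In particular $\ct$ is weakly coherent and uniformly nondegenerate.
\end{prop}

\begin{proof}
By \cite[Theorems~3.2 and 3.3]{Nperf} the category $\ct$ is weakly approximable and its standard $t$--structure is preferred. The objects of $\ct^c$ and $\ct^-_c$ are, respectively, the perfect and the pseudocoherent complexes supported on $Z$. In particular $\ct^c\subset\ct^b_c$, so the last assertion follows from the first.

After shifting, it suffices to treat a $Y$ whose top nonzero cohomology sheaf is $\cf=\ch^0(Y)$. This sheaf is finitely presented. Its support $W\subset Z$ is cut out by the Fitting ideal $J$, which is of finite type, so $X-W$ is quasicompact. Let $K$ be a compact generator of $\D_{\mathbf{qc},W}(X)$. It is a nonzero perfect complex, and we shift it so that its lowest nonzero cohomology sheaf is $\ch^0(K)$.

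We claim that $\ch om(\cf,\ch^0(K))\neq0$. Work on an affine open set where $\ch^0(K)$ is a nonzero module $M$. Every element of $M$ is killed by a power of $J$, so there is an $x\neq0$ in $M$ with $Jx=0$. Present $\cf$ by a $b\times a$ matrix $\varphi$, so that $J$ is generated by the $b\times b$ minors. Now use McCoy's classical argument. Let $r<b$ be maximal such that some $r\times r$ minor does not kill $x$, the empty minor being $1$. Add one more row of $\varphi$ to this submatrix. The signed $r\times r$ minors of the resulting $(r+1)\times r$ matrix, multiplied by $x$, give a nonzero row vector in $M^b$. It annihilates every column of $\varphi$, by the maximality of $r$. This is a nonzero map $\cf\la M$.

Since $Y$ is pseudocoherent and $K$ is bounded below, $P=\mathbf R\ch om(Y,K)$ has quasicoherent cohomology, and so lies in $\ct$. By the claim $\ch^0(P)\neq0$. Facts~\ref{F1}(iii) produces an $i\leq A+1$ with
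\[
0\ \neq\ h^i(P)\ =\ \Hom\big(Y,\T^iG^\vee\otimes K\big).
\]
If the perfect complex $G^\vee$ has Tor-amplitude in $[-c,c]$, then $\T^iG^\vee\otimes K$ lies in $\ct^c\cap\ct^{\geq-A-1-c}$. So $N=A+1+c$ works, independently of $Y$.
\end{proof}

\begin{example}\label{Efin}
Let $R$ be a ring, and suppose every right module with a finite resolution by finitely generated projectives has projective dimension $\leq N$. Then the conclusion of Proposition~\ref{Psch} holds for $\D(R)$.

To see this let $Y$ be a complex of finitely generated projectives in degrees $\leq0$, with $\Hom(Y,\T^iR)=0$ for $0\leq i\leq N$. Then the dual complex
\[
0\la(Y^0)^*\la(Y^{-1})^*\la\cdots\la(Y^{-N-1})^*
\]
is a resolution of length $N+1$. By hypothesis $(Y^0)^*\la(Y^{-1})^*$ must split, and hence $H^0(Y)=0$.
\end{example}

\begin{example}\label{Espec}
Let $E$ be an associative ring spectrum or a dg ring, with no cohomology in positive degrees, and put $R=H^0(E)$. The category $\ct=\D(E)$ is approximable and its standard $t$--structure is preferred \cite[Remark~4.3]{Napp}. Assume that all the truncations $E^{\geq-n}$ lie in $\ct^-_c$. Then $\ct$ is weakly coherent.

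If moreover $R$ is commutative, or is as in Example~\ref{Efin}, then $\ct$ is uniformly nondegenerate. Indeed $R=E^{\geq0}$ lies in $\cc$, so restriction along $E\la R$ takes perfect complexes into $\cc$. For $Y\in\ct^-_c$, the object $R\otimes_EY$ lies in $\D(R)^-_c$ and has the same top cohomology as $Y$. If $Y\notin\ct^{\leq0}$, then $R\otimes_EY$ has a nonzero map to a perfect complex in $\D(R)^{\geq-N}$. By adjunction $Y$ has a nonzero map to an object of $\cc^{\geq-N}$.

For instance, let $E=\mathbb S[M]$ be the spherical monoid ring of any discrete monoid $M$. Then $E^{\geq-n}=E\wedge\mathbb S^{\geq-n}$, and this lies in $\ct^-_c$ because the spectrum $\mathbb S^{\geq-n}$ is of finite type. So Theorem~\ref{TA}(i) applies to every $M$. Theorem~\ref{TA}(ii) applies if $M$ is commutative, or is a group of finite cohomological dimension.
\end{example}

\begin{example}\label{Enew}
Here is an instance of Example~\ref{Espec} which falls under neither case of Remark~\ref{Rhist}. Let $R=k\oplus V$, where $V$ is an infinite-dimensional vector space over a field $k$ and $V^2=0$. Let $E=R[t]$, with $t$ in degree $-2$ and zero differential. The truncations $E/t^n$ are compact, so $\D(E)$ is weakly coherent and uniformly nondegenerate. Its generator is unbounded. We show that it is not coherent.

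Choose $v\neq0$ in $V$, and let $Y$ be the complex $\cdots\stackrel v\la R\stackrel v\la R$ in degrees $\leq0$. It belongs to $\D(E)^-_c$, with $t$ acting by zero. If $\D(E)$ were coherent there would be a $1$--equivalence $Y\la B$ with $B\in\D(E)^b_c$. Restriction along $R\subset E$ gives a $1$--equivalence in $\D(R)$ with $B\in\K^{-,b}(\proj R)$.

Take $B$ to be a minimal complex of finite free modules. Its differential kills $VB$, so the boundaries in each degree are finite-dimensional. Hence $H^i(B)\neq0$ whenever $B^i\neq0$, and $B$ is a bounded complex in degrees $\leq0$. Let $b_i\in B^{-i}$ be the image of $1\in Y^{-i}$, so that $db_{i+1}=vb_i$. We have $b_0\notin VB$, because the map is bijective on $H^0$. And if $b_i\notin VB$ then $vb_i\neq0$, which forces $b_{i+1}\notin VB$. Thus all the $b_i$ are nonzero, a contradiction.

The same argument shows that $\cw\neq\ct^-_c$ for $\ct=\D(R)$.
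\end{example}

\section{When only one of the two categories is nondegenerate}\label{Sone}

\begin{proof}[Proof of Theorem~\ref{TC}]
Use the given equivalence to identify $\ct^b_c$ and ${\ct'}^b_c$ with a single category $\cc$, which contains both $\ct^c$ and ${\ct'}^c$. A compact generator $G'$ of $\ct'$ lies in $\cc$, and is therefore bounded above in $\ct$. By Facts~\ref{F1}(iv), applied to $\ct'$, there is an integer $a$ with
\begin{equation}\label{Ebd}
{\ct'}^c\cap{\ct'}^{\leq n}\quad\subset\quad\ct^{\leq n+a}\qquad\text{for all }n.
\end{equation}

Take any $Y\in{\ct'}^-_c$. By Lemma~\ref{Lconv}(iv) there is a sequence $E_*$ in ${\ct'}^c$, Cauchy in $\ct'$, with compatible maps $E_n\la Y$ that are asymptotically invertible in $\ct'$. By \eqref{Ebd} the sequence is also Cauchy in $\ct$. Let $E$ be its homotopy colimit \emph{in $\ct$}. Lemma~\ref{Lconv}(iii) shows that $E\in\ct^-_c$ and that, for each $B\in\cc$, the maps
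\begin{equation}\label{Ecmp}
\Hom_\ct(E,B)\la\Hom_\cc(E_n,B)\longleftarrow\Hom_{\ct'}(Y,B)
\end{equation}
are bijective for $n\gg0$. We apply this construction twice.

First let $Y\in\cc\cap{\ct'}^{\leq0}$. Then $E_n\in{\ct'}^{\leq0}$ for $n\gg0$, so $E\in\ct^{\leq a}$ by \eqref{Ebd}. The maps $E_n\la Y$ lie in $\cc$ and induce a map $E\la Y$ in $\ct$. By \eqref{Ecmp} its cone belongs to $\ct^-_c\cap{}^\perp\cc=\{0\}$. We conclude that
\[
\cc\cap{\ct'}^{\leq0}\quad\subset\quad\cc\cap\ct^{\leq a}.
\]
Both categories are weakly coherent, so formula \eqref{Ecb} applies to each of them, and it gives $\ct^c\subset{\ct'}^c$. If $\ct'$ is also nondegenerate, the reverse inclusion follows by symmetry.

Now suppose $\ct^c={\ct'}^c$, and let $Y\in{\ct'}^-_c\cap{}^\perp\cc$. By \eqref{Ecmp} we have $E\in\ct^-_c\cap{}^\perp\cc$, so $E=0$. Since $G'$ is compact in both categories,
\[
\Hom_{\ct'}(G',\T^iY)=\colim\Hom_\cc(G',\T^iE_n)=\Hom_\ct(G',\T^iE)=0
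\]
for all $i$. Hence $Y=0$, and $\ct'$ is nondegenerate.
\end{proof}

\section{The category $\ct^b_c$ does not always determine $\ct^c$}\label{Scex}

We will produce a coherent ring $R$ and a module $H$, of infinite projective dimension, which has no self-extensions and generates $\D^b(\fp R)$. The self-extensions vanish because the syzygies drift away under a shift of grading, much as they do under an automorphism in Schulz's example~\cite{Schulz}. We also need every bounded pseudocoherent complex over the endomorphism ring of $H$ to be perfect. This is the purpose of the infinitely many variables below.

\begin{construction}\label{Con}
Let $k$ be a field, and consider the commutative ring
\[
\Lambda=k[\e,t_1,t_2,\ldots]/(\e^2),\qquad\text{graded by }\deg\e=1\text{ and }\deg t_j=-1.
\]
No Koszul signs are intended. For a graded module $M$, let $M\langle j\rangle$ be the graded module with $M\langle j\rangle_i=M_{i-j}$.

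Let $I$ be the nonunital ring of $\zz\times\zz$ matrices $(a_{ij})$ with $a_{ij}\in\Lambda_{i-j}$, and with only finitely many nonzero entries. Adjoin the scalar matrices, and put
\[
R=k\cdot1\oplus I.
\]
Let $e_i\in I$ be the diagonal matrix units. A graded $\Lambda$--module $M$, viewed as a space of column vectors, is a left $R$--module with $e_iM=M_i$. This embeds the category of graded $\Lambda$--modules, exactly and fully faithfully, in the category of $R$--modules. Under the embedding $\Lambda\langle j\rangle=Re_j$, and $I=\bigoplus_j\Lambda\langle j\rangle$. Finally put
\[
X=\Lambda/(\e),\qquad H=R\oplus X,\qquad S=\End_R(H)\op.
\]
\end{construction}

\begin{remark}\label{Rfin}
A matrix over $\Lambda$ involves only finitely many variables. Hence any finitely presented graded $\Lambda$--module has the form
\[
M=M'\otimes_kk[t_{r+1},t_{r+2},\ldots],
\]
with $M'$ a finitely generated graded module over the noetherian ring $k[\e,t_1,\ldots,t_r]/(\e^2)$. For the same reason, a map of finitely generated graded free $\Lambda$--modules has a finitely presented kernel.
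\end{remark}

\begin{lemma}\label{Lcoh}
The ring $R$ is left coherent. Every finitely presented $R$--module is the direct sum of a finitely presented graded $\Lambda$--module and a finitely generated projective $R$--module.
\end{lemma}

\begin{proof}
A map $R^a\la R^b$ is right multiplication by a matrix $\varphi_0+\varphi_1$, where $\varphi_0$ has entries in $k$ and $\varphi_1$ has entries in $eIe$, for some idempotent $e=\sum_{|i|\leq n}e_i$. It is therefore the direct sum of a map $(Re)^a\la(Re)^b$ and a map $\big(R(1-e)\big)^a\la\big(R(1-e)\big)^b$.

The first is a map of finitely generated graded free $\Lambda$--modules. Its kernel and cokernel are finitely presented graded modules by Remark~\ref{Rfin}. The second is given by the scalar matrix $\varphi_0$, so its kernel and cokernel are finite sums of copies of $R(1-e)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{Lext}
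\be
\item $\Ext^i_R(H,H)=0$ for all $i>0$.
\item The $R$--module $X$ has infinite projective dimension.
\item If $M$ is a finitely presented $R$--module with $\Ext_R^1(H,M)=0$, then $\Ext_R^i(H,M)=0$ for all $i>0$.
\ee
\end{lemma}

\begin{proof}
The $R$--module $X$ has the projective resolution
\[
\cdots\stackrel\e\la\Lambda\langle2\rangle\stackrel\e\la\Lambda\langle1\rangle\stackrel\e\la\Lambda\langle0\rangle.
\]
So, for any $R$--module $M$ and any $i>0$, the group $\Ext_R^i(H,M)=\Ext^i_R(X,M)$ is the cohomology of
\[
e_{i-1}M\stackrel\e\la e_iM\stackrel\e\la e_{i+1}M.
\]
If $M$ is a graded $\Lambda$--module this is the cohomology $H^i(M,\e)$ of $M$ with respect to the differential $\e$.

Since $e_iR=e_iI$, and $\Lambda$ is free over $k[\e]/(\e^2)$, we have $\Ext^i_R(X,R)=H^i(I,\e)=0$. We also have $\Ext^i_R(X,X\langle j\rangle)=X_{i-j}$. This vanishes for $j=0$, because $X=k[t_1,t_2,\ldots]$ lives in degrees $\leq0$, and it equals $k$ for $j=i$. This proves (i) and (ii).

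In (iii), Lemma~\ref{Lcoh} and (i) allow us to assume that $M$ is a graded $\Lambda$--module. With the notation of Remark~\ref{Rfin},
\[
H^*(M,\e)=H^*(M',\e)\otimes_kk[t_{r+1},t_{r+2},\ldots].
\]
Multiplication by $t_{r+1}^{\,i-1}$ is therefore an injection $H^i(M,\e)\la H^1(M,\e)=0$.
\end{proof}

Write $\add H$ for the category of direct summands of finite sums of copies of $H$. The functor $\Hom_R(H,-)$ is an equivalence $\add H\la\proj S$.

\begin{lemma}\label{Lgen}
The natural functor $\K^b(\add H)\la\D^b(\fp R)$ is a triangulated equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lext}(i) the functor is bijective on morphisms between shifts of objects of $\add H$. The usual induction on the lengths of complexes, as in \cite[Chapter~III]{Happel}, shows that it is fully faithful. Its essential image is thus a triangulated subcategory, containing $X$ and the finitely generated projectives. The exact sequences
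\[
0\la X\langle j+1\rangle\la\Lambda\langle j\rangle\la X\langle j\rangle\la0
\]
show that it contains $X\langle j\rangle$ for every $j\in\zz$.

By Remark~\ref{Rfin} and Hilbert's syzygy theorem, a finitely presented graded $\Lambda$--module killed by $\e$ has a finite resolution by finite sums of the $X\langle j\rangle$. Any finitely presented graded module $M$ is an extension of two such, namely $M/\e M$ and $\e M$. By Lemma~\ref{Lcoh} the essential image contains all of $\fp R$, and hence is everything.
\end{proof}

\begin{lemma}\label{Lreg}
The inclusion $\K^b(\proj S)\la\K^{-,b}(\proj S)$ is an equivalence.
\end{lemma}

\begin{proof}
An object of $\K^{-,b}(\proj S)$ has the form $\Hom_R(H,Q)$, with $Q$ a bounded above complex in $\add H$. We must show that it is perfect. Choose $j$ so that it is exact in degrees $\leq j$. Let $Z^i$ be the kernel of $Q^i\la Q^{i+1}$, and put $M=Z^{j-1}$. This is a finitely presented $R$--module by Lemma~\ref{Lcoh}.

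Exactness in degree $j$ says that $\Hom_R(H,Q^{j-1})\la\Hom_R(H,Z^j)$ is surjective. As $R$ is a direct summand of $H$, the sequence
\[
0\la M\la Q^{j-1}\la Z^j\la0
\]
is exact. Its long exact sequence embeds $\Ext_R^1(H,M)$ in $\Ext^1_R(H,Q^{j-1})=0$. By Lemma~\ref{Lext}(iii) we have $\Ext^i_R(H,M)=0$ for all $i>0$.

Lemma~\ref{Lgen} provides a bounded complex $Q'$ in $\add H$, isomorphic to $M$ in $\D^b(\fp R)$, and gives isomorphisms of $S$--modules
\[
H^i\big(\Hom_R(H,Q')\big)\ \cong\ \Hom_{\D^b(\fp R)}(H,\T^iM).
\]
These vanish for $i\neq0$. Hence the $S$--module $\Hom_R(H,M)$ is isomorphic in $\D(S)$ to the perfect complex $\Hom_R(H,Q')$. Now $\Hom_R(H,Q)$ is quasi-isomorphic to the bounded complex
\[
0\la\Hom_R(H,M)\la\Hom_R(H,Q^{j-1})\la\Hom_R(H,Q^j)\la\cdots,
\]
all of whose terms are perfect. So it is perfect too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The three equivalences come from Lemmas~\ref{Lcoh}, \ref{Lgen} and \ref{Lreg}. Suppose $\K^b(\proj R)$ and $\K^b(\proj S)$ were equivalent. By derived Morita theory, see \cite{Rickard,Keller}, there would be a triangulated equivalence $\D(R)\cong\D(S)$. It would respect the subcategories $\ct^c$ and $\ct^b_c$, which are intrinsic to $\ct$. But these two subcategories coincide in $\D(S)$ by Lemma~\ref{Lreg}, and they differ in $\D(R)$ by Lemma~\ref{Lext}(ii).
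\end{proof}

\begin{remark}
The failure can be seen in a single ring. For $R\times S$ the category $\ct^b_c$ is a product of two copies of $\D^b(\fp R)$. Exchanging the factors is a triangulated autoequivalence of $\ct^b_c$, and it takes the compact object $(0,S)$ to the noncompact object $(H,0)$.
\end{remark}

It remains to show that uniform nondegeneracy is not enough by itself.

\begin{example}\label{Eother}
Let $P=\qq[t_1,t_2,\ldots]$, with all the $t_j$ in degree $-2$ and zero differential. Fix a prime $p$, let $E=\zz_{(p)}\oplus(t_1,t_2,\ldots)P$, a dg subring of $P$, and put $\ct=\D(E)$. The cone of $p:E\la E$ is $\mathbb F_p$ in degree $0$, so $\mathbb F_p\in\ct^b_c$. The top cohomology of a nonzero object of $\ct^-_c$ is a finitely generated $\zz_{(p)}$--module, and so maps onto $\mathbb F_p$. Hence $\ct$ is uniformly nondegenerate.

Next we note that $\D(P)^b_c=\{0\}$. A compact dg $P$--module is a direct summand of a finite semifree one, whose differential involves finitely many variables. So some $t_j$ acts injectively on its cohomology. Approximating by compact objects, we deduce that an object of $\D(P)^-_c$ with $H^d\neq0$ has $H^{d-2s}\neq0$ for all $s>0$.

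If $Y\in\ct^b_c$, then $Y\otimes\qq\in\D(P)^b_c$ must therefore vanish, and the top cohomology of $Y$ is a finite $p$--group. By induction on the amplitude, $Y$ lies in the triangulated subcategory generated by $\mathbb F_p$.

Now let $\ct'\subset\D(\zz_{(p)})$ be the category of complexes with torsion cohomology. It is weakly approximable and coherent by \cite[Example~5.4]{N}, and ${\ct'}^c={\ct'}^b_c$ is generated by $\mathbb F_p$. For $K\in{\ct'}^b_c$ the map $K\la E\otimes_{\zz_{(p)}}K$ is a quasi-isomorphism. Hence $E\otimes_{\zz_{(p)}}-$ is fully faithful on ${\ct'}^b_c$, and gives a triangulated equivalence ${\ct'}^b_c\cong\ct^b_c$. But ${\ct'}^c$ and $\ct^c$ are not equivalent: all Hom-sets in the first are finite, while $\End_\ct(E)=\zz_{(p)}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNP}
J.~Burke, A.~Neeman and B.~Pauwels, \emph{Gluing approximable triangulated categories}, Forum Math. Sigma \textbf{11} (2023).

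\bibitem{CNS1}
A.~Canonaco, A.~Neeman and P.~Stellari, \emph{The passage among the subcategories of weakly approximable triangulated categories}, with an appendix by C.~Haesemeyer, arXiv:2402.04605.

\bibitem{CNS2}
A.~Canonaco, A.~Neeman and P.~Stellari, \emph{Metrics on triangulated categories and their enhancements}, arXiv:2607.12865.

\bibitem{Happel}
D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{Keller}
B.~Keller, \emph{On the construction of triangle equivalences}, in: Derived equivalences for group rings, Lecture Notes in Math. 1685, Springer, 1998.

\bibitem{N}
A.~Neeman, \emph{The categories $\ct^c$ and $\ct^b_c$ determine each other}, arXiv:1806.06471. Our numbering refers to the revised version.

\bibitem{Napp}
A.~Neeman, \emph{Triangulated categories with a single compact generator and two Brown representability theorems}, arXiv:1804.02240. Numbering as quoted in \cite{N}.

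\bibitem{Nperf}
A.~Neeman, \emph{Bounded $t$--structures on the category of perfect complexes}, Acta Math. \textbf{233} (2024).

\bibitem{Nexc}
A.~Neeman, \emph{Excellent metrics on triangulated categories, and the involutivity of the map taking $\cs$ to $\fs(\cs)\op$}, arXiv:2505.09120.

\bibitem{Rickard}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{Schulz}
R.~Schulz, \emph{A non-projective module without self-extensions}, Arch. Math. \textbf{62} (1994), 497--500.

\bibitem{Thomason}
R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
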